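\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ee}{\mathcal E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mor}{\operatorname{Mor}}
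\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\SUt}{\widetilde{\mathrm{SU}}}

\begin{document}

\title[Strictly outer actions on injective factors]{Strictly outer actions of non-compact quantum groups on injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaes asked which locally compact quantum groups act strictly outerly on an injective factor. We study this problem for $q$-deformations of non-compact Lie groups. We show that the answer does not change under twisting by a unitary $2$-cocycle. Consequently, for $0<q<1$, the simplified quantum $\E(2)$ group has such an action if and only if the hyperfinite $\mathrm{II}_1$ factor has a subfactor with principal graph $A_\infty$ and index $(q+q^{-1})^2$. The same holds for its dual and for the adjoint form of the extended quantum $\SU(1,1)$ group. With a theorem of Bisch and Nicoara, this gives a positive answer for these three quantum groups, and for the adjoint quantum Lorentz group, whenever $q\le\sqrt5-2$. We treat their double covers when $q+q^{-1}$ is an integer at least~$4$. The problem remains open for $q$ close to~$1$.
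\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantum groups occur in subfactor theory as the symmetries of irreducible inclusions of depth two. The relevant actions are the \emph{strictly outer} ones. These are the actions $\alpha$ of a locally compact quantum group $\G$ on a factor $N$ such that
\begin{equation}
\label{eq:strictly_outer}
(\G\ltimes_\alpha N)\cap\alpha(N)'=\C1 .
\end{equation}
Vaes~\cite{V2005} proved that every $\G$ has such an action on a free Araki--Woods factor. He then asked which $\G$ have one on an \emph{injective} factor. We write $\Ss$ for this class of quantum groups.

It is shown in~\cite{V2005} that all members of $\Ss$ are co-amenable. It is also shown there that $\Ss$ contains all locally compact groups, the co-amenable compact Kac algebras, the co-amenable bicrossed products of groups, and many discrete Kac algebras. The $q$-deformations behave differently. Infinite tensor product actions of $\SU_q(2)$ are not strictly outer, by a theorem of Izumi~\cite{I2002}. Moreover, using work of Ueda~\cite{U2000}, Vaes showed that $\SU_q(2)\in\Ss$ would give an irreducible subfactor of the hyperfinite $\mathrm{II}_1$ factor $\Rr$ with index $(q+q^{-1})^2$. For this reason he expected that co-amenability is not sufficient.

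The indices of irreducible subfactors of $\Rr$ have not been determined since the problem appeared in~\cite{J1983}. Recently, Wan and Wu~\cite{WW} realised every index at least $16$. Bisch and Nicoara~\cite{BN} realised every index at least $20$ by subfactors with principal graph~$A_\infty$.

For the $q$-deformations of non-compact Lie groups we know of no earlier result in either direction. The most elementary of them is Woronowicz's $\E_q(2)$, $0<q<1$, see~\cite{W1991}. It is generated by a unitary $v$ and a normal operator $n$ with
\begin{equation}
\label{eq:Eq2}
v^*nv=qn,\qquad \Delta(v)=v\otimes v,\qquad \Delta(n)=v\otimes n\dotplus n\otimes v^* .
\end{equation}
The operators $v^2$ and $v^*n$ generate the \emph{simplified} quantum $\E(2)$ group, which is the bosonization of the complex quantum plane over the circle~\cite{R2023}. Both quantum groups are amenable and co-amenable, and they deform solvable groups. Does either of them belong to~$\Ss$?

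\medskip

In this article we show that this question is a question about hyperfinite subfactors, and we answer it for small~$q$. More precisely, Theorems~\ref{the:main} and~\ref{the:covers} and Corollary~\ref{cor:lorentz} give the following.
\begin{enumerate}
\item For every $0<q<1$, the simplified quantum $\E(2)$ group belongs to $\Ss$ if and only if $\Rr$ has an $A_\infty$-subfactor of index $(q+q^{-1})^2$.
\item The same criterion holds for its dual, and for the adjoint form of the quantum group $\SUt_q(1,1)$ of Koelink and Kustermans~\cite{KK2003}.
\item These three quantum groups and the adjoint quantum Lorentz group belong to $\Ss$ for all $0<q\le\sqrt5-2$.
\item $\E_q(2)$, its dual, $\SUt_q(1,1)$ and the quantum Lorentz group of Podle\'s and Woronowicz~\cite{PW1990} belong to $\Ss$ if $q+q^{-1}\in\{4,5,6,\dots\}$.
\end{enumerate}
We do not settle Vaes's problem in general, and we do not settle it for these quantum groups when $q$ is close to~$1$. Nor do we construct new subfactors: the existence statement~(3) depends on~\cite{BN}. Our contribution is the exact criterion and the passage to non-compact quantum groups.

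Let us explain the method and the plan of the article. Section~\ref{sec:prelim} collects the definitions and the known results that we use.

Condition~\eqref{eq:strictly_outer} involves the crossed product, and hence the comultiplication. However, Vaes found an equivalent condition that involves only the homomorphism~$\alpha$. In Section~\ref{sec:cocycle} we combine it with the stabilisation of cocycle actions due to Vaes and Vainerman~\cite{VV2003}. It follows that $\Ss$ is closed under $2$-cocycle twisting, and under duals and Drinfeld doubles of amenable members.

The same stabilisation turns categories of bimodules into actions of discrete quantum groups. We do this in Section~\ref{sec:categories} and apply it to $\SO_q(3)$ and $\SU_q(2)$. The link between compact quantum groups and subfactors used there goes back to~\cite{B1999,U2000,V2005}, and that section will be familiar to experts.

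Twisting does not preserve compactness. Indeed, De Commer~\cite{DC2011b} showed that $\E_q(2)$ and $\SUt_q(1,1)$ are twists of $\SU_q(2)$. In Section~\ref{sec:twists} we check that the twists can be chosen to descend to the quotients by $\Z/2$. The main results follow in Section~\ref{sec:main}, and Section~\ref{sec:examples} contains further examples.

\section{Preliminaries}
\label{sec:prelim}

All von Neumann algebras have separable preduals, and $\otimes$ between them is the von Neumann algebraic tensor product. Homomorphisms are unital normal $^*$-homomorphisms. We denote the flip by $\sigma$ and use leg numbering. For instance, $T_{3124}$ is $T$ with its four tensor factors placed in the legs $3,1,2,4$, in this order.

\subsection{Quantum groups, amenability and twists}

Let $\G=(A,\Delta)$ be a locally compact quantum group in the sense of~\cite{KV2003}, with dual $\hat\G=(\hat A,\hat\Delta)$. Both algebras act on the GNS space $\Hh$ of the left Haar weight. The left and right regular representations $W\in A\otimes\hat A$ and $V\in\hat A'\otimes A$ satisfy
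\begin{gather}
\label{eq:W}
(\Delta\otimes\id)(W)=W_{13}W_{23},\qquad (\id\otimes\hat\Delta)(W)=W_{13}W_{12},\\
\label{eq:V}
\Delta(x)=V(x\otimes1)V^*,\qquad (\id\otimes\Delta)(V)=V_{12}V_{13}.
\end{gather}
We put $\G^\op=(A,\sigma\Delta)$. The unitary antipode $R$ satisfies $(R\otimes R)\Delta=\sigma\Delta R$. It is the restriction of an anti-automorphism of $\B(\Hh)$, which we also call~$R$.

The quantum group $\G$ is \emph{amenable} if there is a state $m$ on $A$ with
\[
m\bigl((\id\otimes\omega)\Delta(x)\bigr)=\omega(1)m(x)
\qquad\text{for all $x\in A$, $\omega\in A_*$.}
\]
It is \emph{co-amenable} if the convolution algebra $A_*$ has a bounded approximate unit. If $\G$ is co-amenable, then $\hat\G$ is amenable~\cite{BT2003}. Compact quantum groups are amenable, $\SU_q(2)$ is co-amenable~\cite{NT2013}, and $\E_q(2)$ has both properties~\cite{J2005}.

A \emph{$2$-cocycle} for $\G$ is a unitary $\Omega\in A\otimes A$ with
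\begin{equation}
\label{eq:cocycle}
(\Omega\otimes1)(\Delta\otimes\id)(\Omega)=(1\otimes\Omega)(\id\otimes\Delta)(\Omega).
\end{equation}
Then $\G_\Omega=(A,\Omega\Delta(\cdot)\Omega^*)$ is a locally compact quantum group by~\cite{DC2011a}. We call it a \emph{twist} of~$\G$. Taking adjoints in~\eqref{eq:cocycle} shows that $\Omega^*$ is a $2$-cocycle for $\G_\Omega$, and the corresponding twist is~$\G$.

\subsection{Strictly outer actions}

An \emph{action} of $\G$ on $N$ is an injective homomorphism $\alpha\colon N\to A\otimes N$ with $(\Delta\otimes\id)\alpha=(\id\otimes\alpha)\alpha$. The crossed product $\G\ltimes_\alpha N\subset\B(\Hh)\otimes N$ is generated by $\alpha(N)$ and $\hat A\otimes1$. The action is \emph{minimal} if the slices $(\id\otimes\omega)\alpha(x)$ generate $A$ and the fixed point algebra has trivial relative commutant in~$N$.

\begin{theorem}[{\cite[Sections~2 and~6]{V2001}, \cite[Section~2]{V2005}}]
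\label{the:Vaes}
Let $\alpha$ be an action of $\G$ on a factor $N$.
\begin{enumerate}
\item The action is strictly outer if and only if
\begin{equation}
\label{eq:full}
(\B(\Hh)\otimes N)\cap\alpha(N)'=A'\otimes1 .
\end{equation}
\item If $\alpha$ is minimal, then it is strictly outer.
\item There is an action $\hat\alpha$ of $\hat\G^\op$ on $\G\ltimes_\alpha N$ with fixed point algebra $\alpha(N)$ and with $\hat\alpha(y\otimes1)=\sigma\hat\Delta(y)\otimes1$ for $y\in\hat A$.
\item There is an action of $\G$ on $\B(\Hh)\otimes N$ with fixed point algebra $\G\ltimes_\alpha N$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $N$ be a factor. A homomorphism $\alpha\colon N\to A\otimes N$ is called \emph{full} if it satisfies~\eqref{eq:full}.
\end{definition}

Suppose $N\subset\B(\Kk)$. By taking commutants, we see that $\alpha$ is full if and only if
\begin{equation}
\label{eq:full_generation}
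\alpha(N)\vee(1\otimes N')=A\otimes\B(\Kk).
\end{equation}
Hence fullness depends neither on a comultiplication on $A$ nor on the faithful normal representation of $A$ used in~\eqref{eq:full}.

\subsection{Temperley--Lieb categories and subfactors}
\label{sec:TL}

Let $0<q<1$ and let $u$ be the fundamental representation of $\SU_q(2)$. The representations of integer spin form the full tensor subcategory $\Rep\SO_q(3)$ of $\Rep\SU_q(2)$. The dimension of $\Mor(1,u^{\otimes k})$ is zero for odd $k$, and is the Catalan number $C_{k/2}$ for even~$k$. We shall use the following results.

\begin{theorem}[{\cite[Section~2.5]{NT2013}}]
\label{the:TL}
Let $\rho$ be an object of a $\mathrm C^*$-tensor category. Suppose $r\in\Mor(1,\rho\otimes\rho)$ satisfies $r^*r=q+q^{-1}$ and $(r^*\otimes1)(1\otimes r)=-1$. Then there is a unitary tensor functor on $\Rep\SU_q(2)$ that sends $u$ to~$\rho$.
\end{theorem}

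An \emph{$A_\infty$-subfactor} is a finite index subfactor $P\subset Q$ with principal graph $A_\infty$. Equivalently, its higher relative commutants are generated by the Jones projections and it has infinite depth. Such a subfactor is irreducible. If its index is $(q+q^{-1})^2$, then the $P$-bimodules generated by $L^2(Q)$ form a $\mathrm C^*$-tensor category equivalent to $\Rep\SO_q(3)$, see~\cite{B1999}.

\begin{theorem}[\cite{BN}]
\label{the:BN}
If $\lambda$ is a real number at least $20$ or an integer at least $5$, then $\Rr$ has an $A_\infty$-subfactor of index~$\lambda$.
\end{theorem}

\begin{theorem}[\cite{I1993}]
\label{the:Izumi}
Let $N\subset M$ be a finite index inclusion of type $\mathrm{III}_1$ factors with its minimal expectation. Suppose no outer modular automorphism occurs among the sectors generated by the inclusion. Then the associated inclusion of continuous cores has the same principal graph.
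\end{theorem}

\section{Cocycle actions and permanence properties}
\label{sec:cocycle}

Following~\cite{VV2003}, a \emph{cocycle action} of $\G$ on a factor $N$ is a pair $(\alpha,U)$. Here $\alpha\colon N\to A\otimes N$ is a homomorphism, $U\in A\otimes A\otimes N$ is unitary, and
\begin{align}
\label{eq:cocycle_action_1}
(\id\otimes\alpha)\alpha(x)&=U\,(\Delta\otimes\id)\alpha(x)\,U^*\qquad\text{for $x\in N$,}\\
\label{eq:cocycle_action_2}
(\id\otimes\id\otimes\alpha)(U)\,(\Delta\otimes\id\otimes\id)(U)&=(1\otimes U)\,(\id\otimes\Delta\otimes\id)(U).
\end{align}
The action in the next result is the stabilisation of Vaes and Vainerman. We repeat the computation because we need its explicit form.

\begin{proposition}
\label{prop:stabilisation}
Let $(\alpha,U)$ be a cocycle action of $\G$ on a factor $N$ such that $\alpha$ is full. Then $\G$ acts strictly outerly on $\B(\Hh)\otimes N$.
\end{proposition}

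We begin with a lemma on full homomorphisms.

\begin{lemma}
\label{lem:full}
Let $\alpha\colon N\to A\otimes N$ and $\alpha'\colon P\to B\otimes P$ be full.
\begin{enumerate}
\item If $Y\in A\otimes N$ is unitary, then $\Ad(Y)\circ\alpha$ is full.
\item The homomorphism $\sigma_{23}(\alpha\otimes\alpha')\colon N\otimes P\to(A\otimes B)\otimes(N\otimes P)$ is full.
\end{enumerate}
In particular, $\alpha\otimes\id_P$ is full for every factor~$P$.
\end{lemma}

\begin{proof}
The unitary $Y$ belongs to $\B(\Hh)\otimes N$ and commutes with $A'\otimes1$. So conjugating~\eqref{eq:full} by $Y$ gives~(1). Taking the tensor product of the equalities~\eqref{eq:full_generation} for $\alpha$ and $\alpha'$ gives~(2). The last statement is the case $B=\C$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:stabilisation}}]
Put $\tilde N=\B(\Hh)\otimes N$ and define
\[
\tilde\alpha=(\sigma\otimes\id)(\id\otimes\alpha)\colon\tilde N\to A\otimes\tilde N,
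\qquad
Y=V_{21}^*U_{213}^*\in A\otimes\B(\Hh)\otimes N .
\]
By Lemma~\ref{lem:full}, the homomorphism $\beta=\Ad(Y)\circ\tilde\alpha$ is full. In view of Theorem~\ref{the:Vaes}\,(1), it remains to show that $\beta$ is an action.

We compute in $A\otimes A\otimes\B(\Hh)\otimes N$. Let
\[
X=\bigl((\id\otimes\id\otimes\alpha)(U)\bigr)_{3124},
\qquad
Z=\bigl((\id\otimes\Delta\otimes\id)(U)\bigr)_{3124}.
\]
By~\eqref{eq:V}, equation~\eqref{eq:cocycle_action_2} placed in the legs $3,1,2,4$ reads
\begin{equation}
\label{eq:aux}
X\,V_{31}U_{324}V_{31}^*=U_{124}Z .
\end{equation}
The definition of $Y$ and~\eqref{eq:V} give
\[
1\otimes Y=V_{32}^*U_{324}^*,\qquad
(\id\otimes\tilde\alpha)(Y)=V_{31}^*X^*,\qquad
(\Delta\otimes\id)(Y)=V_{32}^*V_{31}^*Z^* .
\]
From~\eqref{eq:aux} we have $X^*U_{124}=V_{31}U_{324}V_{31}^*Z^*$. Therefore
\begin{equation}
\label{eq:coboundary}
(1\otimes Y)\,(\id\otimes\tilde\alpha)(Y)\,U_{124}=V_{32}^*V_{31}^*Z^*=(\Delta\otimes\id)(Y).
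\end{equation}
On the other hand, \eqref{eq:cocycle_action_1} says that $(\id\otimes\tilde\alpha)\tilde\alpha=\Ad(U_{124})\circ(\Delta\otimes\id)\tilde\alpha$. Hence
\begin{align*}
(\id\otimes\beta)\beta
&=\Ad\bigl((1\otimes Y)(\id\otimes\tilde\alpha)(Y)\bigr)\circ(\id\otimes\tilde\alpha)\tilde\alpha\\
&=\Ad\bigl((\Delta\otimes\id)(Y)\bigr)\circ(\Delta\otimes\id)\tilde\alpha
=(\Delta\otimes\id)\beta
\end{align*}
by~\eqref{eq:coboundary}. Finally, $\beta$ is injective because $\tilde N$ is a factor.
\end{proof}

The \emph{Drinfeld double} $\mathfrak D(\G)$ is the von Neumann algebra $A\otimes\hat A$ with the comultiplication
\begin{equation}
\label{eq:double}
x\otimes y\mapsto W_{32}\,\Delta(x)_{13}\hat\Delta(y)_{24}\,W_{32}^*,
\end{equation}
see~\cite{BV2005,NV2010}.

\begin{theorem}
\label{the:permanence}
The class $\Ss$ has the following properties.
\begin{enumerate}
\item A twist $\G_\Omega$ belongs to $\Ss$ if and only if $\G$ does.
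\item If $\G_1,\G_2\in\Ss$, then $\G_1^\op\in\Ss$ and $\G_1\times\G_2\in\Ss$.
\item If $\G\in\Ss$ is amenable, then $\hat\G\in\Ss$ and $\mathfrak D(\G)\in\Ss$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part (1):} Let $\alpha$ be a strictly outer action of $\G$ on an injective factor~$N$. Then $(\alpha,\Omega^*\otimes1)$ is a cocycle action of~$\G_\Omega$. Indeed, \eqref{eq:cocycle_action_1} holds by the definition of the twisted comultiplication, and~\eqref{eq:cocycle_action_2} is the cocycle identity for~$\Omega^*$. The homomorphism $\alpha$ is full, and this does not depend on the comultiplication. Proposition~\ref{prop:stabilisation} now gives a strictly outer action of $\G_\Omega$ on an amplification of $N$, which is injective. The converse follows because $\G$ is a twist of~$\G_\Omega$.

\textbf{Part (2):} Products are covered by Lemma~\ref{lem:full}\,(2). Let $\alpha$ be a strictly outer action of $\G$ on an injective factor $N$, and let $j\colon N\to N^\op$ be the canonical anti-isomorphism. Then $(R\otimes j)\alpha j^{-1}$ is an action of $\G^\op$ on the injective factor $N^\op$. Applying $R\otimes j$ to~\eqref{eq:full} shows that it is full.

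\textbf{Part (3):} Let $\alpha$ be a strictly outer action of $\G$ on an injective factor $N$, and put $M=\G\ltimes_\alpha N$. By~\eqref{eq:strictly_outer}, $M$ is a factor in which $\alpha(N)$ has trivial relative commutant. The slices of $\hat\alpha(\hat A\otimes1)$ generate~$\hat A$. So $\hat\alpha$ is minimal, and hence strictly outer by Theorem~\ref{the:Vaes}.

To see that $M$ is injective, let $\gamma$ be the action in Theorem~\ref{the:Vaes}\,(4) and let $m$ be an invariant mean. Define a unital contraction $\Phi$ on $\B(\Hh)\otimes N$ by
\[
\mu(\Phi(z))=m\bigl((\id\otimes\mu)\gamma(z)\bigr)\qquad\text{for $\mu\in(\B(\Hh)\otimes N)_*$.}
\]
It is the identity on~$M$. For $\omega\in A_*$ we have
\[
(\omega\otimes\mu)\gamma(\Phi(z))
=m\Bigl((\id\otimes\omega)\Delta\bigl((\id\otimes\mu)\gamma(z)\bigr)\Bigr)
=\omega(1)\mu(\Phi(z)).
\]
Thus $\Phi(z)$ is fixed by $\gamma$, and $\Phi$ is a projection of norm one onto~$M$. So $M$ is injective and $\hat\G^\op\in\Ss$. By Part~(2), both $\hat\G$ and $\G\times\hat\G$ belong to~$\Ss$.

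Finally, let $\Delta_\times$ be the comultiplication of $\G\times\hat\G$ and put $\Omega=W_{32}$. By~\eqref{eq:W},
\[
(\Delta_\times\otimes\id)(\Omega)=W_{54}W_{52},
\qquad
(\id\otimes\Delta_\times)(\Omega)=W_{32}W_{52}.
\]
Also $\Omega\otimes1=W_{32}$ commutes with $1\otimes\Omega=W_{54}$. Hence $\Omega$ satisfies~\eqref{eq:cocycle}. By~\eqref{eq:double}, $\mathfrak D(\G)$ is the corresponding twist of $\G\times\hat\G$, and Part~(1) applies.
\end{proof}

\section{From bimodules to actions of compact quantum groups}
\label{sec:categories}

Let $N$ be a properly infinite factor. We define a $\mathrm C^*$-tensor category $\Ee(N)$. Its objects are the homomorphisms $\theta\colon N\to\B(\Kk)\otimes N$ with $\Kk$ finite-dimensional. The morphisms from $\theta$ to $\theta_1$ are the elements of $\B(\Kk,\Kk_1)\otimes N$ that intertwine $\theta$ and~$\theta_1$. The tensor product is given by
\[
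\theta\boxtimes\theta'=(\id\otimes\theta')\theta,
\qquad
T\boxtimes T'=(1\otimes T')(\id\otimes\theta')(T),
\]
where $\theta'$ is the source of~$T'$.

Since $N$ is properly infinite, $\B(\Kk,\Kk_1)\otimes N$ contains a unitary whenever both spaces are non-zero. So a non-zero object may be realised on any non-zero~$\Kk$, for instance on $\Kk=\C$. Thus, up to the order of the tensor product, $\Ee(N)$ is equivalent to the category of endomorphisms of $N$, and to the category of separable $N$-bimodules.

We call a $\mathrm C^*$-tensor category \emph{realisable} if it has a fully faithful unitary tensor functor into $\Ee(N)$ for some properly infinite injective factor~$N$. Passing to $N^\op$ shows that this does not depend on the order of the tensor product.

\begin{proposition}
\label{prop:realisable}
Let $\G$ be a compact quantum group. Then $\hat\G\in\Ss$ if and only if $\Rep\G$ is realisable. If $\G$ is co-amenable, then this is also equivalent to $\G\in\Ss$.
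\end{proposition}

\begin{proof}
Write $\hat A=\prod_{x\in I}\B(\Hh_x)$. Up to the order of the tensor product, $\Rep\G$ is the category of finite-dimensional normal representations of $\hat A$, with the product $(\pi\otimes\pi')\hat\Delta$. A homomorphism $\alpha\colon N\to\hat A\otimes N$ is a family of objects $\alpha_x\colon N\to\B(\Hh_x)\otimes N$. Representing $\hat A$ on $\bigoplus_x\Hh_x$ in~\eqref{eq:full}, we see that $\alpha$ is full if and only if
\begin{equation}
\label{eq:full_discrete}
\Mor(\alpha_x,\alpha_x)=\C1,\qquad \Mor(\alpha_x,\alpha_y)=0\quad\text{for $x\neq y$.}
\end{equation}

Suppose $\alpha$ is a strictly outer action of $\hat\G$ on an injective factor $N$. By Lemma~\ref{lem:full} we may assume that $N$ is properly infinite. The formulas
\begin{equation}
\label{eq:functor}
F(\pi)=(\pi\otimes\id)\alpha,\qquad F(T)=T\otimes1
\end{equation}
define a strict unitary tensor functor into $\Ee(N)$. It is fully faithful by~\eqref{eq:full_discrete}.

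Conversely, let $F$ be a fully faithful unitary tensor functor into $\Ee(N)$ with $N$ injective. For $x\in I$, choose a unitary $v_x$ from $F(x)$ to an object $\alpha_x$ realised on~$\Hh_x$. Given $\pi$, choose isometric intertwiners $T_i\colon x_i\to\pi$ with $\sum_iT_iT_i^*=1$. The unitary
\[
v_\pi=\sum_i(T_i\otimes1)\,v_{x_i}F(T_i)^*
\]
does not depend on this choice and is natural in~$\pi$. Conjugating $F$ by these unitaries, we may assume that $F$ has the form~\eqref{eq:functor}.

The tensor structure of $F$ consists of natural unitaries
\[
F_2(\pi,\pi')\colon F\bigl((\pi\otimes\pi')\hat\Delta\bigr)\to F(\pi)\boxtimes F(\pi').
\]
Let $U\in\hat A\otimes\hat A\otimes N$ have the components $F_2(x,y)$, $x,y\in I$. By naturality, $F_2(\pi,\pi')=(\pi\otimes\pi'\otimes\id)(U)$ for all $\pi,\pi'$. The intertwining property of $F_2$ is now~\eqref{eq:cocycle_action_1}, and its associativity is~\eqref{eq:cocycle_action_2}. So $(\alpha,U)$ is a cocycle action of~$\hat\G$. Since $F$ is fully faithful, \eqref{eq:full_discrete} holds. Proposition~\ref{prop:stabilisation} gives $\hat\G\in\Ss$.

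If $\G$ is co-amenable, then $\G$ and $\hat\G$ are both amenable. The last statement therefore follows from Theorem~\ref{the:permanence}\,(3).
\end{proof}

\begin{lemma}
\label{lem:SO3}
The category $\Rep\SO_q(3)$ is realisable if and only if $\Rr$ has an $A_\infty$-subfactor of index $(q+q^{-1})^2$.
\end{lemma}

\begin{proof}
Let $P\subset\Rr$ be such a subfactor. As recalled in Section~\ref{sec:TL}, $\Rep\SO_q(3)$ is a full tensor subcategory of the category of $P$-bimodules. The latter is equivalent to the category of bimodules over the properly infinite injective factor $P\otimes\B(\ell^2)$.

Conversely, let $F$ be a fully faithful unitary tensor functor into the endomorphisms of an injective factor $N$. Tensoring with the injective factor $\Rr_\infty$ of type $\mathrm{III}_1$, we may assume that $N$ is of type~$\mathrm{III}$. The object $\bar u\otimes u$ of $\Rep\SO_q(3)$ carries its canonical irreducible Q-system, of dimension $(q+q^{-1})^2$. By Longo's theorem~\cite{L1994}, its image is the dual canonical endomorphism of an irreducible subfactor $N\subset M$ of index $(q+q^{-1})^2$. The factor $M$ is injective because the index is finite.

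Let $N\subset M\subset M_1\subset\dotsb$ be the Jones tower. Since $F$ is fully faithful, $N'\cap M_{2k-1}$ is isomorphic to the endomorphism algebra of $(\bar u\otimes u)^{\otimes k}$. So it has dimension $C_{2k}$, which is also the dimension of the subalgebra generated by the Jones projections. Hence the principal graph is~$A_\infty$.

Tensor the inclusion with $\Rr_\infty$ once more, so that both factors are of type $\mathrm{III}_1$. As the graph is $A_\infty$, every non-trivial irreducible sector generated by the inclusion has dimension greater than~$1$. In particular, no outer modular automorphism occurs. By Theorem~\ref{the:Izumi}, the continuous cores form an $A_\infty$-inclusion of injective $\mathrm{II}_\infty$ factors, of the same index. Reducing by a finite projection of the smaller core gives an inclusion of injective $\mathrm{II}_1$ factors. These are isomorphic to $\Rr$ by~\cite{C1976}.
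\end{proof}

\begin{lemma}
\label{lem:SU2}
If $q+q^{-1}$ is an integer $d\ge4$, then $\Rep\SU_q(2)$ is realisable.
\end{lemma}

\begin{proof}
Consider the free orthogonal quantum group $\mathrm O_d^+$, which is of Kac type. Its Hopf $^*$-algebra is residually finite-dimensional, because $d\neq3$, see~\cite{Ch2015}. So it embeds into a countable product of matrix algebras, and hence into~$\Rr$. This embedding defines a unitary corepresentation of the discrete dual of $\mathrm O_d^+$ with coefficients in~$\Rr$.

The matrix coefficients of the irreducible representations remain linearly independent in~$\Rr$. Therefore the slices of this corepresentation map onto $\bigoplus_{x\in J}\B(\Hh_x)$ for every finite set $J\subset I$. Their bicommutant is then $\prod_{x\in I}\B(\Hh_x)$, which means that the corepresentation is faithful. Vaes~\cite{V2005} proved that a discrete Kac algebra with a faithful corepresentation in $\Rr$ acts strictly outerly on~$\Rr$. By Proposition~\ref{prop:realisable}, $\Rep\mathrm O_d^+$ is realisable.

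Thus there are a properly infinite injective factor $N$, an endomorphism $\rho$ of $N$ and $r\in\Mor(\id,\rho^2)$ with $r^*r=d$ and $r^*\rho(r)=1$. Moreover, $\Mor(\id,\rho^k)$ has the same dimension as $\Mor(1,u^{\otimes k})$ for all $k$, by~\cite{B1996}.

It remains to change a sign. By~\cite{C1977}, there are an automorphism $\theta$ of $\Rr$ and a unitary $w\in\Rr$ with $\theta^2=\Ad w$ and $\theta(w)=-w$. Put
\[
\rho_1=\rho\otimes\theta,\qquad r_1=r\otimes w\in\Mor(\id,\rho_1^2).
\]
Then $r_1^*r_1=d$ and $r_1^*\rho_1(r_1)=-1$. Theorem~\ref{the:TL} gives a unitary tensor functor from $\Rep\SU_q(2)$ to the endomorphisms of $N\otimes\Rr$ that sends $u$ to~$\rho_1$. It is faithful because $\Rep\SU_q(2)$ is semisimple and rigid.

For odd $k$, the slices of an element of $\Mor(\id,\rho_1^k)$ over $\Rr$ lie in $\Mor(\id,\rho^k)=0$. For even $k$, we have $\Mor(\id,\rho_1^k)=\Mor(\id,\rho^k)\otimes w^{k/2}$, since $\Rr$ is a factor. So the dimensions agree with those in $\Rep\SU_q(2)$. By Frobenius reciprocity, the functor is full.
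\end{proof}

\section{Non-compact twists and their adjoint forms}
\label{sec:twists}

Fix $0<q<1$. We first recall De Commer's theorem. Let
\[
I_+=\N,\qquad I_0=\Z,\qquad I_-=\Z\sqcup\{k\in\Z\mid k<0\}.
\]
In arithmetic expressions, an element of $I_\mu$ stands for the underlying integer. Let $S$ be the bilateral shift on $\ell^2(\Z)$ and let $L(\Z)$ be the von Neumann algebra it generates. For $\mu,\nu\in\{+,0,-\}$ put
\[
\Hh_\mu=\ell^2(I_\mu)\otimes\ell^2(\Z),
\qquad
Q_{\mu\nu}=\B\bigl(\ell^2(I_\nu),\ell^2(I_\mu)\bigr)\otimes L(\Z)\subset\B(\Hh_\nu,\Hh_\mu).
\]

\begin{theorem}[{\cite[Introduction]{DC2011b}}]
\label{the:DeCommer}
There are unitaries $T_\mu\colon\Hh_\mu\otimes\Hh_\mu\to\ell^2(\Z)\otimes\ell^2(\Z)\otimes\Hh_\mu$ with the following properties.
\begin{enumerate}
\item The vector $T_\mu^*(e_r\otimes e_s\otimes e_p\otimes e_t)$ lies in the closed linear span of the vectors
\[
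e_k\otimes e_{r+p-l}\otimes e_l\otimes e_{s-p+k},\qquad k,l\in I_\mu,\quad k-l=t .
\]
\item The formula $\Delta(x)=T_\mu^*(1\otimes x)T_\nu$ defines coassociative maps from $Q_{\mu\nu}$ to $Q_{\mu\nu}\otimes Q_{\mu\nu}$.
\item The pairs $\G_\mu=(Q_{\mu\mu},\Delta)$ are $\G_+=\SU_q(2)$, $\G_0=\E_q(2)$ and $\G_-=\SUt_q(1,1)$.
\end{enumerate}
\end{theorem}

In this picture the generators of $\SU_q(2)$ are
\[
\sum_{k\ge1}\sqrt{1-q^{2k}}\,e_{k-1,k}\otimes1
\quad\text{and}\quad
\sum_{k\ge0}q^ke_{kk}\otimes S .
\]
The generators of $\E_q(2)$ in~\eqref{eq:Eq2} are $v=S\otimes1$ and $n=\sum_{k\in\Z}q^ke_{kk}\otimes S$.

Define a self-adjoint unitary $z_\mu$ on $\Hh_\mu$ by $z_\mu(e_k\otimes e_l)=(-1)^{k+l}e_k\otimes e_l$. The map $x\mapsto z_\mu xz_\nu$ preserves $Q_{\mu\nu}$, and we denote its fixed points by $Q_{\mu\nu}^\ev$.

\begin{proposition}
\label{prop:twists}
Let $\mu,\nu\in\{+,0,-\}$.
\begin{enumerate}
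\item The map $\Delta$ sends $Q_{\mu\nu}^\ev$ into $Q_{\mu\nu}^\ev\otimes Q_{\mu\nu}^\ev$. Put $\G_\mu^\ev=(Q_{\mu\mu}^\ev,\Delta)$.
\item $\G_+^\ev$ is $\SO_q(3)$, and $\G_0^\ev$ is the simplified quantum $\E(2)$ group.
\item $\G_\mu$ is isomorphic to a twist of $\SU_q(2)$, and $\G_\mu^\ev$ to a twist of $\SO_q(3)$.
\item $\G_+^\ev$ and $\G_0^\ev$ are amenable and co-amenable.
\end{enumerate}
\end{proposition}

We call $\G_-^\ev$ the \emph{adjoint form} of $\SUt_q(1,1)$.

\begin{proof}
\textbf{Part (1):} On the vectors in Theorem~\ref{the:DeCommer}\,(1), the operators $z_\mu\otimes1$ and $1\otimes z_\mu$ act by the scalars
\[
(-1)^{k+r+p-l}=(-1)^{r+p+t}
\quad\text{and}\quad
(-1)^{l+s-p+k}=(-1)^{s+p+t}.
\]
So if $\varepsilon e_r=(-1)^re_r$ on $\ell^2(\Z)$, then
\[
T_\mu(z_\mu\otimes1)T_\mu^*=\varepsilon\otimes1\otimes z_\mu,
\qquad
T_\mu(1\otimes z_\mu)T_\mu^*=1\otimes\varepsilon\otimes z_\mu .
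\]
For $x\in Q_{\mu\nu}$ this implies
\[
(z_\mu\otimes1)\Delta(x)(z_\nu\otimes1)=\Delta(z_\mu xz_\nu)=(1\otimes z_\mu)\Delta(x)(1\otimes z_\nu).
\]
Hence, if $x$ is even, then $\Delta(x)$ is even in each leg.

\textbf{Part (2):} Conjugation by $z_+$ changes the sign of both generators of $\SU_q(2)$. Its fixed point algebra is therefore generated by the coefficients of the representations of integer spin.

The algebra $Q_{00}^\ev$ is generated by the operators $e_{kk'}\otimes S^l$ with $k-k'+l$ even. Equivalently, it is generated by $\ell^\infty(\Z)\otimes1$, $S^2\otimes1$ and $S^*\otimes S$. Now $v^2=S^2\otimes1$, while $v^*n$ has the phase $S^*\otimes S$ and the modulus $\sum_kq^ke_{kk}\otimes1$. So $Q_{00}^\ev$ is generated by $v^2$ and $v^*n$, which are the generators of the simplified quantum $\E(2)$ group in~\cite{R2023}.

\textbf{Part (3):} Choose a bijection $f\colon I_\mu\to I_+$ and define
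\[
y=\sum_{k\in I_\mu}e_{f(k),k}\otimes S^{f(k)-k}.
\]
This is a unitary in $Q_{+\mu}^\ev$. By Part~(1), the unitary $\Omega=(y\otimes y)\Delta(y)^*$ belongs to $Q_{++}^\ev\otimes Q_{++}^\ev$. The maps $\Delta$ respect products and adjoints by their definition. Hence
\[
(\Omega\otimes1)(\Delta\otimes\id)(\Omega)=(y\otimes y\otimes y)\bigl((\Delta\otimes\id)\Delta(y)\bigr)^*,
\]
and likewise for the other side of~\eqref{eq:cocycle}. By coassociativity, $\Omega$ is a $2$-cocycle for both $\G_+$ and $\G_+^\ev$. For $x\in Q_{\mu\mu}$ we have
\[
\Omega\,\Delta(yxy^*)\,\Omega^*=(y\otimes y)\Delta(x)(y\otimes y)^* .
\]
So $\Ad y$ is an isomorphism from $\G_\mu$ onto $(\G_+)_\Omega$. Since $y$ is even, it restricts to an isomorphism from $\G_\mu^\ev$ onto $(\G_+^\ev)_\Omega$. In particular, $\G_\mu^\ev$ is a locally compact quantum group.

\textbf{Part (4):} Both $\G_+$ and $\G_0$ are amenable and co-amenable. An invariant mean on $Q_{\mu\mu}$ restricts to one on $Q_{\mu\mu}^\ev$. Restriction of normal functionals is a contractive surjective homomorphism of the convolution algebras. Hence it maps a bounded approximate unit to a bounded approximate unit.
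\end{proof}

\section{The main results}
\label{sec:main}

\begin{theorem}
\label{the:main}
For $0<q<1$ the following are equivalent.
\begin{enumerate}
\item The simplified quantum $\E(2)$ group acts strictly outerly on an injective factor.
\item Its dual acts strictly outerly on an injective factor.
\item The adjoint form of $\SUt_q(1,1)$ acts strictly outerly on an injective factor.
\item $\SO_q(3)$ acts strictly outerly on an injective factor.
\item The hyperfinite $\mathrm{II}_1$ factor has an $A_\infty$-subfactor of index $(q+q^{-1})^2$.
\end{enumerate}
These conditions hold if $q\le\sqrt5-2$, and also if $(q+q^{-1})^2$ is an integer.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:twists}, the quantum groups in~(1) and~(3) are twists of $\SO_q(3)$. So (1), (3) and~(4) are equivalent by Theorem~\ref{the:permanence}\,(1).

The quantum group $\G_0^\ev$ is amenable and co-amenable by Proposition~\ref{prop:twists}\,(4), so its dual is amenable too. Applying Theorem~\ref{the:permanence}\,(3) to each of them shows that (1) and~(2) are equivalent.

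Since $\SO_q(3)$ is co-amenable, Proposition~\ref{prop:realisable} shows that (4) holds if and only if $\Rep\SO_q(3)$ is realisable. By Lemma~\ref{lem:SO3}, this is equivalent to~(5).

Finally, $q\le\sqrt5-2$ is equivalent to $(q+q^{-1})^2\ge20$, and $(q+q^{-1})^2>4$ for all $0<q<1$. So Theorem~\ref{the:BN} gives~(5) in both cases.
\end{proof}

\subsection{The double covers}

The next theorem does not use~\cite{BN}.

\begin{theorem}
\label{the:covers}
For $0<q<1$ the following are equivalent.
\begin{enumerate}
\item $\E_q(2)$ acts strictly outerly on an injective factor.
\item The dual of $\E_q(2)$ acts strictly outerly on an injective factor.
\item $\SUt_q(1,1)$ acts strictly outerly on an injective factor.
\item $\SU_q(2)$ acts strictly outerly on an injective factor.
\item $\Rep\SU_q(2)$ is realisable.
\end{enumerate}
These conditions imply those of Theorem~\textup{\ref{the:main}}. They hold if $q+q^{-1}$ is an integer at least~$4$.
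\end{theorem}

\begin{proof}
Conditions (1), (3) and~(4) are equivalent by Proposition~\ref{prop:twists}\,(3) and Theorem~\ref{the:permanence}\,(1). Since $\E_q(2)$ and its dual are amenable, (1) and~(2) are equivalent by Theorem~\ref{the:permanence}\,(3). Proposition~\ref{prop:realisable} gives the equivalence of (4) and~(5).

If $\Rep\SU_q(2)$ is realisable, then so is its full tensor subcategory $\Rep\SO_q(3)$. By Lemma~\ref{lem:SO3}, this implies Theorem~\ref{the:main}\,(5). The last statement is Lemma~\ref{lem:SU2}.
\end{proof}

In both theorems the factor may be taken to be the injective factor of type $\mathrm{III}_1$. Indeed, tensoring with the trivial action on $\Rr_\infty$ preserves strict outerness by Lemma~\ref{lem:full}.

\subsection{The remaining parameters}

Popa~\cite[Section~6.2.1]{P2023} asks whether the indices of irreducible subfactors of $\Rr$ are exactly the squared norms of bipartite graphs. The smallest such number above $4$ is $\lVert E_{10}\rVert^2\approx4.026$. Since $A_\infty$-subfactors are irreducible, Theorem~\ref{the:main} and Proposition~\ref{prop:twists}\,(4) give the following.

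\begin{corollary}
Suppose that every amenable and co-amenable quantum group belongs to~$\Ss$, or only that the simplified quantum $\E(2)$ groups do for all $0<q<1$. Then every real number greater than $4$ is the index of an irreducible subfactor of $\Rr$, and Popa's question has a negative answer.
\end{corollary}

Thus the obstacle that Vaes found for $\SU_q(2)$ is already present for a deformation of the group of Euclidean motions of the plane. We do not know whether the conditions of Theorem~\ref{the:main} hold for $q$ close to $1$. We also do not know whether they imply those of Theorem~\ref{the:covers}.

\section{Examples}
\label{sec:examples}

\subsection{Quantum Lorentz groups}

The quantum Lorentz group of~\cite{PW1990} is $\mathfrak D(\SU_q(2))$. We call $\mathfrak D(\SO_q(3))$ the adjoint quantum Lorentz group.

\begin{corollary}
\label{cor:lorentz}
If $0<q\le\sqrt5-2$, then the adjoint quantum Lorentz group and the Drinfeld double of the simplified quantum $\E(2)$ group belong to~$\Ss$. If $q+q^{-1}$ is an integer at least $4$, then the quantum Lorentz group and $\mathfrak D(\E_q(2))$ belong to~$\Ss$.
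\end{corollary}

\begin{proof}
The quantum groups whose doubles we take are amenable. They belong to $\Ss$ by Theorems~\ref{the:main} and~\ref{the:covers}. Now apply Theorem~\ref{the:permanence}\,(3).
\end{proof}

\subsection{Twisted duals of locally compact groups}

Theorem~\ref{the:permanence} also answers Vaes's question completely for the twists of group duals.

\begin{corollary}
Let $G$ be a second countable locally compact group and let $\Omega$ be a $2$-cocycle for $\hat G$. Then $\hat G_\Omega\in\Ss$ if and only if $G$ is amenable.
\end{corollary}

\begin{proof}
By Theorem~\ref{the:permanence}\,(1), we may assume $\Omega=1$. We have $G\in\Ss$ by~\cite{V2005}. So if $G$ is amenable, then $\hat G\in\Ss$ by Theorem~\ref{the:permanence}\,(3). Conversely, if $\hat G\in\Ss$, then $\hat G$ is co-amenable by~\cite{V2005}, and hence $G$ is amenable.
\end{proof}

\end{document}
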